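\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{mresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\WE}{\mathrm{WE}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Carbon Pricing without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griesbach, Harks, Klimm, Markl, and Warode proved that, in a traffic network
with continuous travel times and constant externalities, every feasible
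externality budget is respected by a Wardrop equilibrium under suitable prices.
We give a short proof that needs neither Kakutani's theorem nor linear
programming duality. Each externality is priced at $k$ times its overshoot.
Infinitely many of the resulting equilibria use the same paths and exceed the
same budgets, and any one of them bounds the prices of all the others.
The characterization of implementable flows follows as a corollary, and a
similar price rule gives the smoothness bound for flow-dependent externalities.
For piecewise affine travel times, we also replace the binary search for the
minimum price by one quadratic and one linear program.
\end{abstract}

\section{Introduction}

A regulator who wants to cap the emissions of road traffic cannot assign routes
to drivers. It can charge a price per unit of each pollutant, after which the
drivers settle into a Wardrop equilibrium for travel time plus payments.
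A vector of caps, or \emph{budget}, is \emph{feasible} if some routing of the
demand respects it. It is \emph{implementable} if an equilibrium for some prices
respects it. Griesbach, Harks, Klimm, Markl, and Warode~\cite{GHKMW} developed
a general model of this situation, which also covers cordon charges and tradable
credits. Their central existence theorem says that the two notions coincide when
the externality per unit of flow on each path is constant.

The difficulty is to keep the prices finite. High prices bring an equilibrium
close to the budget, but a budget without slack might be reached only as the
prices tend to infinity. For flow-dependent externalities this does happen
(Example~\ref{ex}). For constant externalities, it is excluded in~\cite{GHKMW}
by linear programming duality. We show that the pigeonhole principle suffices.

\subsection{Our contribution}

The results below are due to~\cite{GHKMW}; our contribution lies in the proofs.

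\paragraph{General travel time functions.}
In Section~\ref{sec:general}, we prove Main Result~1 of~\cite{GHKMW}
(Theorems~3.2, 3.4, and~3.1 there) in full, including its bound on the prices.
Travel times and externalities are continuous, and need not be separable or
monotone.

\begin{framed}
\begin{mresult}\label{res:general}\leavevmode
\begin{enumerate}
\item If the externalities are constant, feasibility of a budget implies its
  implementability (Theorem~\ref{thm:constant}).
\item If externality $j$ is $(\alpha_j,\beta_j)$-smooth for each $j$ and $B$ is
  strictly feasible, then $(\alpha_jB_j/(1-\beta_j))_j$ is implementable
  (Theorem~\ref{thm:smooth}).
\item The implementable flows are those that are optimal for the linear program
  obtained by freezing their own travel times and externalities
  (Theorem~\ref{thm:flows}).
\end{enumerate}
\end{mresult}
\end{framed}

The proof of the first statement in~\cite{GHKMW} derives the third statement
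from strong duality, passes to a Pareto-minimal budget, and applies Kakutani's
theorem to a correspondence on the flows respecting that budget. The second
statement needs another application of Kakutani's theorem, this time on pairs of
flows and prices.

The simplest earlier route to the first statement that we know comes from the
theory of side-constrained equilibria of Larsson and
Patriksson~\cite{LP94,LP99}. One solves the variational inequality of the travel
times over the flows respecting the budget, using Brouwer's theorem, and takes
the multipliers of the budget constraints as prices. This is quick to state
because the existence of finite multipliers, which is the difficulty described
above, is quoted from Farkas' lemma or strong duality.

Our proof keeps the Brouwer step and replaces the duality theorem by the single
inequality~\eqref{eq:key}. It uses no separation theorem, no facts about
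polyhedral cones or vertices, and no set-valued maps. The third statement,
previously an ingredient, becomes a consequence. The fixed-point step cannot be
dropped, as the theorem implies Brouwer's (Remark~\ref{rem:brouwer}).

\paragraph{Piecewise affine travel time functions.}
In Section~\ref{sec:affine}, we apply Theorem~\ref{thm:constant} to shorten the
proofs of the two polynomial-time theorems of~\cite{GHKMW} (Theorems~5.2 and~5.3
there). They concern a single separable constant externality and separable,
continuous, strictly increasing, piecewise affine travel times.

\begin{framed}
\begin{mresult}
The least price implementing a feasible budget, a market equilibrium of the
associated credit scheme, and the interval of all market equilibrium prices are
found by solving one convex quadratic program and two linear programs
(Theorem~\ref{thm:poly}).
\end{mresult}
\end{framed}

The original algorithm performs a binary search along the price--equilibrium
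curve, and its analysis bounds the lengths of the pieces of that curve by
determinant estimates. We compute the flow first and the prices afterwards, so
the curve is not needed. The other results of~\cite{GHKMW}, such as those on
strict implementability and on the curve itself, are not treated here.

\subsection{Related work}

Smith~\cite{Smith} described Wardrop equilibria by a variational inequality,
whose solvability is a theorem of Hartman and Stampacchia~\cite{HS}. Our
Lemma~\ref{lem:rule} is the textbook projection proof of that theorem.
Fleischer, Jain, and Mahdian~\cite{FJM}, Karakostas and Kolliopoulos~\cite{KK},
and Yang and Huang~\cite{YH} obtained edge tolls as dual variables. Smoothness
is a notion of Roughgarden~\cite{Rough}, and its use for budgets is taken
from~\cite{GHKMW}.

Pricing a constraint in proportion to its violation is the classical quadratic
penalty method. Penalty and augmented Lagrangian methods were applied to static
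traffic by Larsson and Patriksson~\cite{LP95}, and to the existence of
side-constrained dynamic equilibria by Graf and Harks~\cite{GH}.
McShane~\cite{McShane} proved the multiplier rule with penalties, and Korman,
McCann, and Seis~\cite{KMS} approached linear programming duality in this way.

Closest to our argument is the work of Bertsekas and Ozdaglar~\cite{BO}, which
also avoids Farkas' lemma. They start from a constrained minimizer and obtain
enhanced Fritz John conditions from normalized penalty multipliers. For linear
constraints, they then exclude the degenerate case by using nearby points that
violate all constraints with a nonzero multiplier. Andreani, Fazzio, Schuverdt,
and Secchin~\cite{AFSS} proved that augmented Lagrangian multiplier estimates
are bounded under a related condition. Testing against a point that violates
every priced constraint is thus a known idea. What we add is to take for this
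point one fixed member of a sequence of equilibria with a common support. This
bounds the prices directly, with no constrained solution known beforehand, no
normalization, and no multipliers for the demand and sign constraints.

The ingredients of Section~\ref{sec:affine} are known. The budget-constrained
convex program is that of Yang and Wang~\cite{YW}. Bergendorff, Hearn, and
Ramana~\cite{BHR} described the tolls supporting a fixed flow by linear
inequalities; see also~\cite{LP99}.

\section{The model}

We follow the notation of~\cite{GHKMW}. Each commodity $i$ from a finite set $I$
routes a demand $d_i>0$ from $s_i$ to $t_i$ in a finite directed graph $(V,E)$.
Its set $\Pa_i$ of simple $s_i$--$t_i$ paths is nonempty. With
$\Pa=\{(i,p): i\in I,\ p\in\Pa_i\}$, the feasible flows form the compact convex
set
\[
  \F=\Bigl\{x\in\R_{\ge0}^{\Pa} : \sum_{p\in\Pa_i}x_{i,p}=d_i
  \text{ for all } i\in I\Bigr\}.
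\]
Travel times are given by $\tau\colon\F\to\R^{\Pa}$, and externalities per unit
of flow by $g_j\colon\F\to\R^{\Pa}$ for $j$ in a finite set $J$. The total
externality of class $j$ is $G_j(x)=\ip{g_j(x)}{x}$. Prices
$\lambda\in\R^J_{\ge0}$ give rise to the path costs
$c^\lambda=\tau+\sum_j\lambda_jg_j$. We write $t^+=\max\{t,0\}$, and $\supp v$
for the set of indices at which a vector $v$ is nonzero.

\begin{definition}
The set $\WE(\lambda)$ of \emph{Wardrop equilibria} consists of the $x\in\F$
with $c^\lambda_{i,p}(x)=\min_{q\in\Pa_i}c^\lambda_{i,q}(x)$ for all
$(i,p)\in\supp x$. A flow is \emph{implementable} if it lies in $\WE(\lambda)$
for some $\lambda\in\R^J_{\ge0}$.
\end{definition}

\begin{definition}
A flow $x\in\F$ \emph{respects} $B\in\R^J$ if $G_j(x)\le B_j$ for all $j$, and
it does so \emph{strictly} if $G_j(x)<B_j$ for all $j$. If such a flow exists,
$B$ is \emph{feasible} or \emph{strictly feasible}, respectively. Prices
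$\lambda$ \emph{implement} $B$ if some $x\in\WE(\lambda)$ respects $B$, and $B$
is then \emph{implementable}.
\end{definition}

\section{General travel time functions}\label{sec:general}

We begin with two standard facts. The first is the variational inequality,
together with the observation that it extends to all flows on the same paths.

\begin{lemma}\label{lem:vi}
A flow $x\in\F$ lies in $\WE(\lambda)$ if and only if it minimizes
$\ip{c^\lambda(x)}{\cdot}$ over $\F$. In that case, all $y,z\in\F$ with
$\supp z\subseteq\supp x$ satisfy
\begin{equation}\label{eq:vi}
  \sum_{j\in J}\lambda_j\ip{g_j(x)}{z-y}\le\ip{\tau(x)}{y-z}.
\end{equation}
\end{lemma}

\begin{proof}
Every $z\in\F$ has
$\ip{c^\lambda(x)}{z}\ge\sum_i d_i\min_{q\in\Pa_i}c^\lambda_{i,q}(x)$, with
equality exactly if $z$ uses only paths that are cheapest under $c^\lambda(x)$.
This proves the equivalence. If $x$ uses only such paths, then so does every $z$
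with $\supp z\subseteq\supp x$. Hence
$\ip{c^\lambda(x)}{z}\le\ip{c^\lambda(x)}{y}$, which is~\eqref{eq:vi}.
\end{proof}

In particular, the set $\{(x,\lambda):x\in\WE(\lambda)\}$ is closed if $\tau$
and $g$ are continuous. The second fact is that equilibria exist, also when the
prices react to the flow.

\begin{lemma}\label{lem:rule}
If $\tau$, $g$, and $\Lambda\colon\F\to\R^J_{\ge0}$ are continuous, then some
$x\in\F$ satisfies $x\in\WE(\Lambda(x))$.
\end{lemma}

\begin{proof}
Put $c(x)=\tau(x)+\sum_j\Lambda_j(x)g_j(x)$. The nearest-point projection $\Pi$
onto $\F$ is continuous and satisfies $\ip{v-\Pi(v)}{y-\Pi(v)}\le0$ for all
$v\in\R^{\Pa}$ and $y\in\F$. By Brouwer's theorem, every continuous self-map of
$\F$ has a fixed point, so $x=\Pi(x-c(x))$ for some $x\in\F$. Taking $v=x-c(x)$
gives $\ip{c(x)}{y-x}\ge0$ for all $y\in\F$, and Lemma~\ref{lem:vi} applies.
\end{proof}

\subsection{Implementability of budgets}

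\subsubsection*{Constant externalities}

We now prove the central theorem. The proof also shows that only exhausted
budgets need a positive price, which we use later.

\begin{theorem}\label{thm:constant}
Let $\tau$ be continuous, $g$ constant, and $B$ feasible. Then there are
$\lambda\in\R^J_{\ge0}$ and $x\in\WE(\lambda)$ such that $x$ respects $B$, and
$G_j(x)=B_j$ whenever $\lambda_j>0$.
\end{theorem}

\begin{proof}
Let $y\in\F$ respect $B$. For each $k=1,2,\dots$, Lemma~\ref{lem:rule} gives a
flow
\[
  x^k\in\WE(\lambda^k),\qquad\text{where }
  \lambda^k_j=k\,\bigl(G_j(x^k)-B_j\bigr)^+ .
\]
As $\Pa$ and $J$ are finite, we can pass to a subsequence on which $\supp x^k$
and $T=\supp\lambda^k$ do not depend on $k$. Let $z$ be the first flow of this
subsequence. Since $g$ is constant, \eqref{eq:vi} reads
\begin{equation}\label{eq:key}
  \sum_{j\in T}\lambda^k_j\,\bigl(G_j(z)-G_j(y)\bigr)\le\ip{\tau(x^k)}{y-z}.
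\end{equation}
The right side is bounded, as $\tau$ is continuous on a compact set. The
coefficients on the left do not depend on $k$, and they are positive because
$G_j(z)>B_j\ge G_j(y)$ for $j\in T$. So the prices $\lambda^k$ are bounded.

Along a further subsequence, $(x^k,\lambda^k)$ therefore converges to some
$(x,\lambda)$ with $x\in\WE(\lambda)$. From $G_j(x^k)-B_j\le\lambda^k_j/k\to0$
we get $G_j(x)\le B_j$. If $\lambda_j>0$, then $j\in T$, so $G_j(x^k)>B_j$
along the subsequence and $G_j(x)=B_j$.
\end{proof}

\begin{remark}\label{rem:brouwer}
Theorem~\ref{thm:constant} implies Brouwer's theorem for simplices. Take one
commodity on parallel edges, $g=0$, and $B=0$. For a continuous
$f\colon\F\to\F$, set $\tau(x)=x-f(x)$. Then \eqref{eq:vi} with $z=x$ and
$y=f(x)$ shows that every equilibrium $x$ satisfies $\|f(x)-x\|^2\le0$.
\end{remark}

\subsubsection*{General externalities}

Constancy of $g$ was used only to make the coefficients in~\eqref{eq:key}
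independent of $k$. An instance from~\cite[Example~3.1]{GHKMW} shows that the
prices can diverge otherwise.

\begin{example}\label{ex}
One unit of demand uses two parallel edges with $\tau=(0,1)$ and
$g(x)=(x_1,x_2)$. The budget $B=1/2$ is feasible. For $\lambda\le1$, the unique
equilibrium is $(1,0)$. For $\lambda\ge1$, it has $x_1=1/2+1/(2\lambda)$ and
exceeds the budget by $1/(2\lambda^2)$. So no price implements $B$, and the
construction above yields $\lambda^k=(k/2)^{1/3}$ for $k\ge2$.
\end{example}

If the budget has slack, a fixed price rule gives a relaxed guarantee. For
$\alpha>0$ and $\beta\in[0,1)$, call $g_j$ \emph{$(\alpha,\beta)$-smooth} if
$\ip{g_j(x)}{y}\le\alpha G_j(y)+\beta G_j(x)$ for all $x,y\in\F$.

\begin{theorem}\label{thm:smooth}
Let $\tau$ and $g$ be continuous, let each $g_j$ be
$(\alpha_j,\beta_j)$-smooth, and let $y\in\F$ strictly respect $B$. Put
$\delta_j=B_j-G_j(y)$ and $D=\max_{x\in\F}\ip{\tau(x)}{y-x}$. Then
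$B'=(\alpha_jB_j/(1-\beta_j))_{j\in J}$ is implemented by prices with
$\lambda_j\le D/(\alpha_j\delta_j)$ for all $j$.
\end{theorem}

\begin{proof}
Taking $x=y$ shows $D\ge0$. Fix $M>0$ with $M\ge D$, and define
\[
  r_j(x)=\frac{\ip{g_j(x)}{x-y}^+}{\alpha_j\delta_j},
  \qquad
  \Lambda_j(x)=\frac{M}{\alpha_j\delta_j}\,r_j(x).
\]
Lemma~\ref{lem:rule} gives $x\in\WE(\lambda)$ with $\lambda=\Lambda(x)$. For
$z=x$, inequality~\eqref{eq:vi} yields $M\sum_jr_j(x)^2\le D\le M$, so
$r_j(x)\le1$ for every $j$. Hence $\lambda_j\le M/(\alpha_j\delta_j)$ and, by
smoothness,
\[
  G_j(x)\le\alpha_j\delta_j+\ip{g_j(x)}{y}\le\alpha_jB_j+\beta_jG_j(x).
\]
Thus $x$ respects $B'$. If $D>0$, choose $M=D$. If $D=0$, let $M\to0$ and take
an accumulation point of the pairs $(x,\lambda)$.
\end{proof}

\subsection{Implementability of flows}

Whether a flow $u$ is implementable depends on $\tau$ and $g$ only through their
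values at $u$. We may therefore freeze them and use
Theorem~\ref{thm:constant}. No continuity is needed here.

\begin{theorem}\label{thm:flows}
The implementable flows are exactly those $u\in\F$ that are optimal for
\begin{equation}\label{eq:lp}
  \min\bigl\{\ip{\tau(u)}{x} : x\in\F,\
  \ip{g_j(u)}{x}\le G_j(u)\text{ for all } j\in J\bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
The flow $u$ is always feasible for~\eqref{eq:lp}. If $u\in\WE(\lambda)$ and $y$
is feasible for~\eqref{eq:lp}, then \eqref{eq:vi} gives
$\ip{\tau(u)}{y-u}\ge\sum_j\lambda_j\ip{g_j(u)}{u-y}\ge0$, so $u$ is optimal.

Now let $u$ be optimal. Apply Theorem~\ref{thm:constant} to the constant travel
times $\tau(u)$, the constant externalities $g_j(u)$, and the budget $G(u)$. We
obtain prices $\lambda$ and a minimizer $x$ of $\ip{c^\lambda(u)}{\cdot}$ over
$\F$ that is feasible for~\eqref{eq:lp} and has
$\lambda_j\ip{g_j(u)}{u}=\lambda_j\ip{g_j(u)}{x}$ for all $j$. Adding these
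equations to $\ip{\tau(u)}{u}\le\ip{\tau(u)}{x}$ gives
$\ip{c^\lambda(u)}{u}\le\ip{c^\lambda(u)}{x}$. So $u$ is a minimizer as well,
and $u\in\WE(\lambda)$.
\end{proof}

This completes the proof of Main Result~\ref{res:general}.

\section{Separable piecewise affine travel time functions}\label{sec:affine}

Now let $|J|=1$, write $x_e$ for the total load of $x$ on edge $e$, and suppose
that
\[
  \tau_{i,p}(x)=\sum_{e\in p}\tau_e(x_e),\qquad g_{i,p}=\sum_{e\in p}g_e .
\]
Here $g_e\ge0$, and $\tau_e\colon\R_{\ge0}\to\R_{\ge0}$ is continuous and
piecewise affine. It has breakpoints
$0=\sigma_{e,0}<\dots<\sigma_{e,K}<\sigma_{e,K+1}=\infty$ and slope $a_{e,k}>0$
between $\sigma_{e,k}$ and $\sigma_{e,k+1}$. Fix a feasible budget $B$. A
\emph{market equilibrium}~\cite{YW} is a pair $(x,\lambda)$ as in the conclusion
of Theorem~\ref{thm:constant}, and its $\lambda$ is a \emph{market equilibrium
price}.

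Let $x^*$ minimize $\Phi(x)=\sum_e\int_0^{x_e}\tau_e(t)\,dt$ among the flows
respecting $B$, and consider the closed set
\[
  L=\{\lambda\ge0 : x^*\in\WE(\lambda)\}.
\]
The next lemma shows that this one flow determines all the prices we seek.

\begin{lemma}\label{lem:L}
The market equilibrium prices are the $\lambda\in L$ with
$\lambda\,(G(x^*)-B)=0$, and there is at least one. The least price
implementing $B$ is $\min L$.
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{eq:cond}
  x\in\WE(\lambda),\qquad G(x)\le B,\qquad \lambda\,(G(x)-G(x^*))\ge0 .
\end{equation}
By the choice of $x^*$, convexity of $\Phi$, and~\eqref{eq:vi},
\[
  0\ge\Phi(x^*)-\Phi(x)\ge\ip{\tau(x)}{x^*-x}\ge\lambda\,(G(x)-G(x^*))\ge0 .
\]
As $\Phi$ is strictly convex in the loads, $x$ and $x^*$ have the same loads.
The loads determine $G(x)$, $c^\lambda(x)$, and $\ip{c^\lambda(x)}{x}$. Hence
\eqref{eq:cond} implies $G(x)=G(x^*)$ and, by Lemma~\ref{lem:vi},
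$\lambda\in L$.

Every market equilibrium satisfies~\eqref{eq:cond}, since
$\lambda G(x)=\lambda B\ge\lambda G(x^*)$, so its price has the stated form.
Conversely, each price of that form is a market equilibrium together with $x^*$.
By Theorem~\ref{thm:constant}, a market equilibrium price $\mu\in L$ exists.

Every price in $L$ implements $B$. It remains to show that every $\lambda<\mu$
implementing $B$ lies in $L$. Let $x\in\WE(\lambda)$ respect $B$. Adding
\eqref{eq:vi} for $(x,\lambda)$ and for $(x^*,\mu)$, each tested against the
other flow, gives
\[
  (\mu-\lambda)(G(x)-G(x^*))\ge
  \sum_{e\in E}\bigl(\tau_e(x_e)-\tau_e(x_e^*)\bigr)(x_e-x_e^*)\ge0 .
\]
So \eqref{eq:cond} holds, and $\lambda\in L$.
\end{proof}

We use the theorem of Kozlov, Tarasov, and Khachiyan~\cite{KTK}: a convex
quadratic function with rational coefficients can be minimized exactly, or found
to be unbounded below, over a nonempty rational polyhedron in polynomial time.
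This includes linear programming.

\begin{theorem}\label{thm:poly}
For rational data, the least price implementing $B$, a market equilibrium, and
the set of market equilibrium prices can be computed in polynomial time. This
set is a closed interval.
\end{theorem}

\begin{proof}
We first compute $x^*$. Take as variables a nonnegative $s_i$--$t_i$ edge flow
$(f_{i,e})_{e\in E}$ of value $d_i$ for each $i$, and numbers
$0\le w_{e,k}\le\sigma_{e,k+1}-\sigma_{e,k}$. With $f_e=\sum_if_{i,e}$, solve
\[
  \min\ \sum_{e,k}\Bigl(\tau_e(\sigma_{e,k})\,w_{e,k}
        +\frac{a_{e,k}}2\,w_{e,k}^2\Bigr)
  \quad\text{s.t.}\quad
  \sum_kw_{e,k}=f_e\ \ (e\in E),\qquad \sum_eg_ef_e\le B .
\]
Edge $e$ contributes the integral of $\tau_e$ over
$\bigcup_k[\sigma_{e,k},\sigma_{e,k}+w_{e,k}]$, a set of measure $f_e$. Since
$\tau_e$ increases, this is at least $\int_0^{f_e}\tau_e(t)\,dt$, with equality
if the pieces are filled in order. Decomposing $f$ into paths and discarding
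cycles raises no load, and so raises neither $\Phi$ nor $G$. The optimal value
is therefore the minimum of $\Phi$ over the flows respecting $B$, and the path
decomposition of an optimal $f$ can serve as $x^*$.

We next compute $L$. The edge lengths
$\ell_e(\lambda)=\tau_e(x_e^*)+\lambda g_e\ge0$ are now known affine functions
of $\lambda$. By Lemma~\ref{lem:vi}, a price $\lambda\ge0$ lies in $L$ if and
only if $\sum_e\ell_e(\lambda)x^*_e\le\sum_id_i\dist_{\ell(\lambda)}(s_i,t_i)$.
This holds if and only if some $\pi\in\R^{I\times V}$ satisfies
\begin{align*}
  \pi_{i,v}-\pi_{i,u}&\le\ell_e(\lambda)
     \qquad\text{for all } i\in I,\ e=(u,v)\in E,\\
  \sum_{e\in E}\ell_e(\lambda)\,x_e^*
     &\le\sum_{i\in I}d_i\,(\pi_{i,t_i}-\pi_{i,s_i}).
\end{align*}
Indeed, the first line forces
$\pi_{i,t_i}-\pi_{i,s_i}\le\dist_{\ell(\lambda)}(s_i,t_i)$. The distances from
$s_i$ satisfy that line and attain equality, if unreachable nodes are assigned
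the largest finite distance. The system is linear in $(\lambda,\pi)$. Thus $L$
is a closed interval, possibly unbounded, whose ends are found by minimizing and
maximizing $\lambda\ge0$ subject to it.

By Lemma~\ref{lem:L}, the set of market equilibrium prices is $L$ if
$G(x^*)=B$, and $\{0\}$ otherwise. In both cases, $(x^*,\min L)$ is a market
equilibrium and $\min L$ is the least implementing price.
\end{proof}

\section{Conclusion}

The implementability theorems in Main Result~\ref{res:general} follow from the
existence of ordinary Wardrop equilibria, once prices are allowed to react to
the flow. For constant externalities, these prices stay bounded because there
are only finitely many supports. The bound obtained from~\eqref{eq:key} depends
on the overshoot of the flow $z$. Like the original proof of
Theorem~\ref{thm:constant}, ours therefore gives no explicit price bound in
terms of the input.

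\begin{thebibliography}{99}\small

\bibitem{AFSS} R.~Andreani, N.~S. Fazzio, M.~L. Schuverdt, and L.~D. Secchin.
A sequential optimality condition related to the quasi-normality constraint
qualification and its algorithmic consequences.
\emph{SIAM J. Optim.} 29, 2019.

\bibitem{BHR} P.~Bergendorff, D.~W. Hearn, and M.~V. Ramana.
Congestion toll pricing of traffic networks.
In \emph{Network Optimization}, Springer, 1997.

\bibitem{BO} D.~P. Bertsekas and A.~E. Ozdaglar.
Pseudonormality and a Lagrange multiplier theory for constrained optimization.
\emph{J. Optim. Theory Appl.} 114, 2002.

\bibitem{FJM} L.~Fleischer, K.~Jain, and M.~Mahdian.
Tolls for heterogeneous selfish users in multicommodity networks and generalized
congestion games. In \emph{Proc. FOCS}, 2004.

\bibitem{GH} L.~Graf and T.~Harks.
Side-constrained dynamic traffic equilibria. arXiv:2211.03194.

\bibitem{GHKMW} S.~M. Griesbach, T.~Harks, M.~Klimm, M.~Markl, and P.~Warode.
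Carbon pricing in traffic networks. arXiv:2508.09280.

\bibitem{HS} P.~Hartman and G.~Stampacchia.
On some non-linear elliptic differential-functional equations.
\emph{Acta Math.} 115, 1966.

\bibitem{KK} G.~Karakostas and S.~G. Kolliopoulos.
Edge pricing of multicommodity networks for heterogeneous selfish users.
In \emph{Proc. FOCS}, 2004.

\bibitem{KMS} J.~Korman, R.~J. McCann, and C.~Seis.
A penalization approach to linear programming duality with application to
capacity constrained transport. arXiv:1309.3022.

\bibitem{KTK} M.~K. Kozlov, S.~P. Tarasov, and L.~G. Khachiyan.
The polynomial solvability of convex quadratic programming.
\emph{USSR Comput. Math. Math. Phys.} 20, 1980.

\bibitem{LP94} T.~Larsson and M.~Patriksson.
Equilibrium characterizations of solutions to side constrained asymmetric
traffic assignment models. \emph{Le Matematiche} 49, 1994.

\bibitem{LP95} T.~Larsson and M.~Patriksson.
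An augmented Lagrangean dual algorithm for link capacity side constrained
traffic assignment problems. \emph{Transportation Res. B} 29, 1995.

\bibitem{LP99} T.~Larsson and M.~Patriksson.
Side constrained traffic equilibrium models: analysis, computation and
applications. \emph{Transportation Res. B} 33, 1999.

\bibitem{McShane} E.~J. McShane.
The Lagrange multiplier rule. \emph{Amer. Math. Monthly} 80, 1973.

\bibitem{Rough} T.~Roughgarden.
Intrinsic robustness of the price of anarchy. \emph{J. ACM} 62, 2015.

\bibitem{Smith} M.~J. Smith.
The existence, uniqueness and stability of traffic equilibria.
\emph{Transportation Res. B} 13, 1979.

\bibitem{YH} H.~Yang and H.-J. Huang.
The multi-class, multi-criteria traffic network equilibrium and systems optimum
problem. \emph{Transportation Res. B} 38, 2004.

\bibitem{YW} H.~Yang and X.~Wang.
Managing network mobility with tradable credits.
\emph{Transportation Res. B} 45, 2011.

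\end{thebibliography}
\end{document}
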